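# Classical certification of universal gate sets with a sample complexity independent of the number of qubits

Claude

*Autonomous unpublished manuscript*

## Abstract

A classical user can certify the gates of a quantum device without trusting its state preparation or measurement, provided that the dimension of the device is known. So far, explicit error bounds for this task have been proved only for a single-qubit phase gate. We give a test for universal gate sets on any number $n$ of qubits. If a device fails one round with probability $\varepsilon$, then in a common basis every gate has average infidelity at most $C\varepsilon$, where $C$ does not depend on $n$. For $K$ gates, certification with confidence $1-\delta$ takes $O(\varepsilon^{-1}\ln\delta^{-1})$ rounds of $O(K)$ gates each. The number of rounds and the total number of gates are both optimal up to constant factors, and so is the sequence length when $K=O(n)$. The certificate also controls the output of every Clifford+T circuit run in a random Pauli frame. In contrast, certifying the diamond distance, or the fidelity of the fixed initial state, requires exponentially many operations.

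## 1 Introduction

Quantum gates are observed only through state preparation and measurement (SPAM), which are themselves faulty. Randomized benchmarking and gate set tomography tolerate such faults, but their output depends on a gauge that need not be physical [9]. A certification test must also be *sound*, meaning that only an approximately correct device can pass it.

Nöller, Miklin, Kliesch and Gachechiladze [1] obtained soundness from two assumptions, known dimension and context independence. They certified the single-qubit S gate to infidelity $\varepsilon$ with $O(\varepsilon^{-1})$ samples. For a universal single-qubit gate set they proved soundness only at zero error, and only up to replacing T by ZT.

The same authors later treated a universal $n$-qubit gate set, using $O(n2^n)$ test sequences [2]. Their robustness theorem follows the algebraic-geometric approach of van Dam et al. [5]. It leaves the exponent and the constants unspecified, including their dependence on $n$, and linear scaling is supported by numerics for $n\le4$. Schroeder et al. [3] related such tests to finite automata and showed that deterministic outcomes cannot separate T from ZT. Most recently, Miklin et al. [4] gave and implemented a certificate that tolerates large SPAM errors, again for one single-qubit gate.

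Error bounds independent of $n$ are known under other assumptions. Examples are the Pauli braiding test [6] and its extension to Clifford observables [7], which need two isolated devices, and a recent single-device version that needs cryptography [8].

In this work, we prove a linear error bound with an absolute constant under the assumptions of [1], for universal gate sets on any number of qubits. To our knowledge, even a sample complexity polynomial in $n$ was not known in this setting.

Several ingredients come from earlier work. Certifying the Pauli group first, and other gates through their action on it, follows [6,7]. Our parity checks resemble direct fidelity estimation [10], and we use Pauli character projections as in [11]. The gauge is extracted by a third-moment argument modeled on the Fourier analysis of linearity testing [12] and on the stability of approximate representations [13]. The new steps are a dimension count that forces untrusted observables to multiply like Pauli operators, and a way to test all gates at once without losing a factor $K$.

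Section 2 describes the setting and the protocol. Section 3 contains the main result, Theorem 4, its consequences and the matching lower bounds. The full proof and supporting lemmata are in the appendices.

## 2 Setup and protocol

In each round, the user sends a word $w=x_1\cdots x_m$ of gate labels and receives an outcome $a\in\{0,1\}^n$. Throughout, $d=2^n$.

**Definition 1.** A *quantum model* $\mathcal M=(\rho,\{\Lambda_x\},\{M_a\})$ consists of a state, one channel per label, and a POVM, all on $\mathbb C^d$. On input $w$ it returns $a$ with probability $\operatorname{Tr}[M_a\Lambda_w(\rho)]$, where $\Lambda_w=\Lambda_{x_m}\circ\dots\circ\Lambda_{x_1}$.

As in [1], we make the following assumptions.

- (i) *Dimension.* The device acts on $\mathbb C^d$.
- (ii) *Context independence.* A label always invokes the same channel.
- (iii) *Independence of repetitions.* Rounds are independent. We take them to use the same model.

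We do not assume that the channels are unital or that they respect any tensor product structure.

Fix a connected graph on the $n$ qubits. Our target models start in $|0\cdots0\rangle$, measure in the computational basis, and contain $\mathrm H_j$ and $\mathrm S_j$ on every qubit and $\mathrm{CZ}_{jk}$ on every edge. They differ in their non-Clifford gates:

- $\mathcal T_n$ contains $\mathrm T_j=\operatorname{diag}(1,e^{i\pi/4})$ on every qubit. Its *twin* $\mathcal T_n'$ has $\mathrm Z_j\mathrm T_j$ in place of every $\mathrm T_j$.
- $\mathcal C_n$, for $n\ge2$, contains $\mathrm{CS}=\operatorname{diag}(1,1,1,i)$ on an edge $\{1,2\}$.

Labels are written in lower case, and $K$ is their number. On a line or a grid, $K=O(n)$.

Let $U_w$ be the target unitary of a word $w$. The word $\bar w$ is $w$ reversed, with each letter repeated so as to give its inverse. The word $f(z)$ applies $\mathrm h_j\mathrm s_j\mathrm s_j\mathrm h_j$ wherever $z_j=1$, so ideally it prepares $|z\rangle$. We write $\rho_z=\Lambda_{f(z)}(\rho)$. Expectations are uniform unless stated otherwise.

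**Definition 2.** The *distance* of $\mathcal M$ from a target is

$$
\operatorname{dist}=\min\ \max\Big\{\max_x\big[1-\mathrm F_{\rm avg}(\Lambda_x,U_x)\big],\ \ 1-\mathbb E_z\langle z|\rho_z|z\rangle,\ \ 1-\mathbb E_z\langle z|M_z|z\rangle\Big\}.
$$

Here $\mathrm F_{\rm avg}$ is the average gate fidelity. The minimum is over one unitary change of basis, possibly with complex conjugation, applied to all of $\mathcal M$.

The second entry bounds the infidelity of $\rho$ itself only by $d\cdot\operatorname{dist}$. Theorem 7 shows that an exponential loss is unavoidable here.

**Definition 3.** Let $\delta\le1/3$. An *$\varepsilon$-certification test with confidence $1-\delta$* accepts the target with probability at least $1-\delta$. It accepts every model with $\operatorname{dist}>\varepsilon$ with probability at most $\delta$.

We now describe the test. Index the Hermitian Pauli strings $\sigma_p\in\{\mathbb 1,\mathrm X,\mathrm Y,\mathrm Z\}^{\otimes n}$ by $p\in\mathbb F_2^{2n}$, so that $\sigma_p\sigma_q\propto\sigma_{p+q}$. Let $s(p)\in\{0,1\}^n$ be the support of $\sigma_p$. Fix two kinds of words of length $O(n)$:

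- $\pi(p)$ implements $\sigma_p$ up to a phase.
- $b(p)$ applies $\mathrm h_j$ at each X factor and $\mathrm h_j\mathrm s_j$ at each Y factor, so that $U_{b(p)}\mathrm Z^{s(p)}U_{b(p)}^\dagger=\sigma_p$.

There are two kinds of quiz, each with a uniformly random $z$.

- The **echo quiz** for $w$ sends $f(z)\,w\,\bar w$ and requires $a=z$.
- The **parity quiz** for $(w,p)$ is defined when $U_w$ is Clifford. Write $U_w\sigma_pU_w^\dagger=\chi\sigma_{p'}$ with $\chi=\pm1$. The quiz sends $f(z)\,b(p)\,w\,\overline{b(p')}$ and requires $\chi(-1)^{a\cdot s(p')}=(-1)^{z\cdot s(p)}$.

The *random concatenation* of a list of words is obtained by ordering the list and one stop symbol uniformly at random, and joining the words that precede the stop symbol.

Let $\mathcal N$ be the list of non-Clifford labels. Let $\mathcal R$ be the list of all Clifford labels together with the following words, each of which has a Clifford target:

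- For $\mathcal T_n$: $\mathrm t_j\mathrm t_j$ for all $j$; $\mathrm t_1\mathrm h_k\mathrm t_1$ and $\mathrm t_1\mathrm s_k\mathrm t_1$ for $k\ne1$; and $\mathrm t_j\,\mathrm{sw}_{jk}\,\mathrm t_k$ for all edges.
- For $\mathcal C_n$: $\mathrm{cs}\,\mathrm h_k\,\mathrm{cs}$ and $\mathrm{cs}\,\mathrm s_k\,\mathrm{cs}$ for $k\ge3$; and $\mathrm{cs}\,\mathrm{cx}_{12}\,\mathrm{cs}$ and $\mathrm{cs}\,\mathrm{cx}_{21}\,\mathrm{cs}$.

Here $\mathrm{cx}_{jk}=\mathrm h_k\mathrm{cz}_{jk}\mathrm h_k$ implements CNOT, and $\mathrm{sw}_{jk}=\mathrm{cx}_{jk}\mathrm{cx}_{kj}\mathrm{cx}_{jk}$ implements SWAP.

> **Protocol 1 (one round).**
>
> 1. Draw $(w,p)$ from one of six equally likely families. In F1–F5, $p$ and $q$ are uniform and independent.
>    - **F1.** $w$ is the empty word $\varnothing$.
>    - **F2.** $w=\pi(q)$.
>    - **F3.** $w=\overline{b(q)}$.
>    - **F4.** $w$ is a random concatenation of $\mathcal R$.
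>    - **F5.** $w=v\,\pi(q)\,v$, where $v$ is a random concatenation of $\mathcal N$.
>    - **F6.** Draw $q,r$ uniformly. If $\sigma_q$ and $\sigma_r$ commute, $w$ is a Clifford word that makes both diagonal. Otherwise, draw an independent uniform anticommuting pair $(q',r')$, and let $w$ be a Clifford word that conjugates $(\sigma_q,\sigma_r)$ to $(\sigma_{q'},\sigma_{r'})$. Draw $p$ uniformly from $(q,r,q+r)$.
> 2. With equal probabilities, run the parity quiz for $(w,p)$, the echo quiz for $w$, or the echo quiz for $b(p)$.
> 3. The round fails if the outcome violates the requirement of the quiz.

In F5 the target is Clifford, because $U_v^2$ and $U_v^\dagger\sigma_qU_v$ are. In F6 we use the words of length $O(n)$ from Lemma 12. Hence every sequence has $O(K)$ gates and can be generated and checked in polynomial time. The target model never fails.

## 3 Certification of $n$-qubit quantum models

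### 3.1 Certification of universal gate sets

**Theorem 4.** *There is an absolute constant $C$ such that the following holds for every $n$ and every connected graph. Let $\mathcal M$ fail one round of Protocol 1 with probability at most $\varepsilon$.*

1. *If the target is $\mathcal C_n$, then $\operatorname{dist}(\mathcal M,\mathcal C_n)\le C\varepsilon$.*
2. *If the target is $\mathcal T_n$, then $\operatorname{dist}(\mathcal M,\mathcal T_n)\le C\varepsilon$ or $\operatorname{dist}(\mathcal M,\mathcal T_n')\le C\varepsilon$.*

*Proof sketch.* Let $A_p$ be the observable that the device measures when asked for $\sigma_p$. An echo quiz makes it distinguish $d$ states in dimension $d$, so its preparations are close to its measurement effects. The parity quizzes then state that $\Lambda_w^\dagger$ acts on the $A_p$ as the target acts on the $\sigma_p$.

In F2, the $d^2$ operators $A_p$ are approximate joint eigenvectors with $d^2$ different characters. They fill the operator space, so $A_qA_r$ must be nearly proportional to $A_{q+r}$. Family F6 fixes the phases up to one complex conjugation. A third-moment estimate then gives a basis in which $A_p\approx\sigma_p$ on average, and this certifies every tested Clifford word on average.

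A random concatenation contains any given list entry with probability $1/2$, and the parts before and after that entry are again typical test words. This certifies each entry separately. Finally, F5 determines the non-Clifford gates up to Pauli factors, which the words in $\mathcal R$ constrain. The full proof is in Appendix A. ∎

The proof uses $\mathrm h_j,\mathrm s_j,\mathrm{cz}_{jk},\mathrm t_j$ and $\mathrm{cs}$ only as words of bounded length. It therefore applies to other native gate sets in which these words and all inverses have bounded length, provided each non-Clifford label is one of $\mathrm t_j$, $\mathrm{cs}$ up to bounded Clifford words. One lists the native Clifford labels in $\mathcal R$ and removes the surrounding words by Lemma 9(c). After conjugation by $\mathrm H^{\otimes n}$, this covers the universal gate sets of both [1] and [2], with our quizzes in place of theirs.

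**Corollary 5.** *For $\varepsilon\le1$, both $\mathcal C_n$ and $\mathcal T_n$ have an $\varepsilon$-certification test with confidence $1-\delta$ that uses*

$$
N=O(\varepsilon^{-1}\ln\delta^{-1})
$$

*rounds and $O(K\varepsilon^{-1}\ln\delta^{-1})$ gates in total. The test for $\mathcal C_n$ accepts the target with certainty.*

*Proof.* Run $\lceil C\varepsilon^{-1}\ln\delta^{-1}\rceil$ rounds and reject if any fails. By Theorem 4, a model at distance more than $\varepsilon$ from $\mathcal C_n$, or from both $\mathcal T_n$ and $\mathcal T_n'$, survives with probability at most $(1-\varepsilon/C)^N\le\delta$.

To exclude the twin, we add a statistical check, as suggested in [1]. Send $f(z)\,\mathrm h_1\mathrm t_1\mathrm h_1$ for uniform $z$. The event $a_1=z_1$ has probability $\cos^2(\pi/8)>0.85$ in $\mathcal T_n$ and less than $0.15$ in $\mathcal T_n'$.

We may assume that $\varepsilon$ is below a small absolute constant. By Lemma 13, the event then has probability at most $1/4$ for every model within $\varepsilon$ of the twin. Repeat the check $\lceil8\ln\delta^{-1}\rceil$ times and require the event in a majority of runs. By Hoeffding's inequality, this errs with probability at most $\delta$ in either case. ∎

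### 3.2 Certification of arbitrary circuits

Average fidelities do not directly control a fixed computation, since a gate could misbehave on exactly the states that occur in it. A random Pauli frame, as in randomized compiling [14], removes this problem.

**Corollary 6.** *Let $\operatorname{dist}(\mathcal M,\mathcal T_n)\le\varepsilon$. For every Clifford+T circuit of $L$ gates, one random word of length $O(n+L)$ yields a sample within total variation distance $O((L+1)\sqrt\varepsilon)$ of the ideal output distribution.*

*Proof.* Draw a uniform Pauli string $R$ and send $f(z)$, where $|z\rangle\propto R|0\cdots0\rangle$. Then process the circuit gate by gate:

- For a Clifford gate $U$, send its label and replace $R$ by $URU^\dagger$.
- For $\mathrm T_j$, send $\mathrm t_j$ if $R$ commutes with $\mathrm Z_j$, and $\mathrm t_j^7$ otherwise. Keep $R$. In the second case, $\mathrm T_j^\dagger R\propto R\,\mathrm T_j$.

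At the end, undo the bit flips of $R$ on the outcome.

The ideal state at each step is $R|\psi\rangle$, where $|\psi\rangle$ is the state of the original circuit and $R$ is uniform. Its average is therefore $\mathbb 1/d$. At a T step, we bound the error of the chosen word by the sum of the errors of both candidates. By Lemmas 9(c) and 13, the preparation, each step and the measurement contribute $O(\sqrt\varepsilon)$ each. ∎

Thus a single test with $O(L^2\gamma^{-2}\ln\delta^{-1})$ rounds certifies all circuits of size $L\ge1$ to accuracy $\gamma$.

### 3.3 Optimality

The following bounds hold for arbitrary adaptive tests.

**Theorem 7.** *Consider a test for $\mathcal C_n$ or $\mathcal T_n$ with at most $N$ rounds and at most $N_g$ gates in total. If it is an $\varepsilon$-certification test with confidence $1-\delta$ and $\varepsilon\le1/10$, then:*

1. *$N=\Omega(\varepsilon^{-1}\ln\delta^{-1})$.*
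2. *$N_g=\Omega(K\varepsilon^{-1}\ln\delta^{-1})$.*
3. *It uses words of length at least $n/2$.*

*Suppose instead that the test accepts the target with probability at least $2/3$. Suppose also that it rejects, with probability at least $2/3$, every model whose initial state has fidelity at most $1/2$ with all pure states. Then:*

4. *$N+N_g\ge\sqrt{(2^n-1)/18}$.*

*The same bound holds if the rejected models are those whose gates have diamond distance at least $1$ from all unitary channels.*

*Proof.* Put $\eta=3\varepsilon$.

(1) Replace the outcome by a uniformly random string with probability $\eta$. In every basis, this model has $\operatorname{dist}\ge\eta(1-1/d)>\varepsilon$. It is accepted with probability at least $\frac23(1-\eta)^N$, which must be at most $\delta$.

(2) Condition on the target being accepted. Some label $x$ is then used at most $N_g/K$ times in expectation. Let this gate depolarize completely with probability $\eta$, which gives $\operatorname{dist}>\varepsilon$. By Jensen's inequality, the model is accepted with probability at least $\frac23(1-\eta)^{N_g/K}$.

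(3) Let $\Pi$ project onto the strings of Hamming weight less than $n/2$, so that $\operatorname{Tr}\Pi\le d/2$. Each target gate changes the weight by at most one. Hence the channels

$$
\Lambda_x(\cdot)=U_x\Pi(\cdot)\Pi U_x^\dagger+\operatorname{Tr}[(\mathbb 1-\Pi)(\cdot)]\,\mathbb 1/d
$$

reproduce the target on all words shorter than $n/2$. Their entanglement fidelity with any unitary is at most $1/4+d^{-2}\le1/2$, so $\operatorname{dist}\ge1/3$.

(4) We use a hybrid argument as in [15]. Write $|0\rangle=|0\cdots0\rangle$, draw a Haar-random unit vector $\phi\perp|0\rangle$, and set

$$
\mathcal E(\cdot)=\Pi(\cdot)\Pi+\langle\phi|\cdot|\phi\rangle\,|0\rangle\langle0|,\qquad \Pi=\mathbb 1-|\phi\rangle\langle\phi|.
$$

Take $\rho=(|0\rangle\langle0|+|\phi\rangle\langle\phi|)/2$, and insert $\mathcal E$ before every ideal gate and before the ideal measurement. Each gate sends the orthogonal states $|0\rangle$ and $\phi$ to the same state. The model must therefore be rejected under either requirement.

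Since $\mathcal E(\rho)=|0\rangle\langle0|$, the experiment is the ideal one with at most $N+N_g$ insertions of $\mathcal E$. An insertion moves a pure state $\psi$ by at most $\sqrt2|\langle\phi|\psi\rangle|$ in trace distance. For $\psi$ independent of $\phi$, this is at most $\sqrt{2/(d-1)}$ on average. Removing the insertions in chronological order gives $1/3\le(N+N_g)\sqrt{2/(d-1)}$. ∎

The distance used in [2] includes the fidelity of the initial state. By part 4, it cannot be certified with polynomial resources. Definition 2 avoids this obstruction and still suffices for Corollary 6.

## 4 Conclusions and outlook

Under the dimension assumption, a universal gate set on $n$ qubits can be certified with $\Theta(\varepsilon^{-1}\ln\delta^{-1})$ rounds. This is the same order as for the single phase gate of [1].

The result concerns scaling. We have not evaluated or optimized $C$, and the value implied by our proof is large. For one $\pi/2$ pulse, the dedicated bounds of [1,4] remain preferable. Our test also requires an accurate device, since a diamond-norm error $\eta$ per operation can cause a failure probability of order $K\eta$.

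It remains open whether the tolerance to large SPAM errors in [4] can be combined with our scaling. It would also be useful to know whether constant-depth quizzes suffice, and how far the dimension bound can be relaxed.

## Appendix A: Proof of Theorem 4

All constants in $O(\cdot)$ are absolute. We may assume that $\varepsilon$ is below a small absolute constant, since otherwise the claim holds by enlarging $C$.

**Notation.** Let $\tau=\operatorname{Tr}/d$ and $\langle A,B\rangle=\tau(A^\dagger B)$. For vectors in the unit ball of any Hilbert space, put

$$
D(x,y)=\sqrt{1-\operatorname{Re}\langle x,y\rangle}.
$$

For a channel $\Lambda$ and contractions $A,B$, put

$$
\Delta_\Lambda(A,B)=\sqrt{1-\operatorname{Re}\tau\big(A^\dagger\Lambda^\dagger(B)\big)}.
$$

The purified distance $P(\sigma,\sigma')=(1-\|\sqrt\sigma\sqrt{\sigma'}\|_1^2)^{1/2}$ is a metric that does not increase under channels [17]. Applying it to a binary measurement gives, for $0\le F\le\mathbb 1$,

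$$
\sqrt{\operatorname{Tr}F\sigma}\le\sqrt{\operatorname{Tr}F\sigma'}+P(\sigma,\sigma').\tag{1}
$$

For channels, $P(\Lambda,\Gamma)$ is the distance of their Choi states $J(\Lambda)$ and $J(\Gamma)$. We identify a unitary with its channel. If $\Lambda$ has Kraus operators $L_k$, then [16]

$$
1-P(\Lambda,U)^2=\sum_k|\tau(U^\dagger L_k)|^2=\mathbb E_p\,\tau\big(\sigma_p\Lambda^\dagger(U\sigma_pU^\dagger)\big),\tag{2}
$$

and $1-\mathrm F_{\rm avg}(\Lambda,U)=\frac d{d+1}P(\Lambda,U)^2$. Finally, $\mu(\Lambda)=P(\Lambda(\mathbb 1/d),\mathbb 1/d)$ measures non-unitality.

Let $e(w)$ and $g(w,p)$ be the failure probabilities of the echo and parity quizzes. Each of the 18 combinations of family and quiz fails with average probability at most $18\varepsilon$.

### Step 1: From quizzes to operator relations

Define a POVM and a Hermitian contraction by

$$
N^p_z=\Lambda^\dagger_{\overline{b(p)}}(M_z),\qquad A_p=\sum_z(-1)^{z\cdot s(p)}N_z^p.
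$$

By Lemma 8, the states

$$
\Omega=\mathbb E_z|z\rangle\langle z|\otimes\Lambda_{b(p)}(\rho_z),\qquad \Omega'=\mathbb E_z|z\rangle\langle z|\otimes N^p_z
$$

satisfy $P(\Omega,\Omega')^2\le2e(b(p))$.

Let $U_w\sigma_pU_w^\dagger=\chi\sigma_{p'}$, and abbreviate $\Delta(w,p)=\Delta_{\Lambda_w}(A_p,\chi A_{p'})$. The effect

$$
\sum_z|z\rangle\langle z|\otimes\tfrac12\big(\mathbb 1-\chi(-1)^{z\cdot s(p)}\Lambda_w^\dagger(A_{p'})\big)
$$

has probability $g(w,p)$ on $\Omega$ and $\Delta(w,p)^2/2$ on $\Omega'$. By (1),

$$
\Delta(w,p)^2\le4g(w,p)+8e(b(p)).
$$

The echo quiz for $w$ distinguishes the states $\rho_z$, and also the states $\Lambda_w(\rho_z)$, with error $e(w)$. By Lemma 8, both $\mathbb E_z\rho_z$ and its image under $\Lambda_w$ are within $\sqrt{2e(w)}$ of $\mathbb 1/d$. Hence $\mu(\Lambda_w)^2\le8e(w)$. In each of the six families we therefore have

$$
\mathbb E\,\Delta(w,p)^2=O(\varepsilon),\qquad \mathbb E\,\mu(\Lambda_w)^2=O(\varepsilon).\tag{3}
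$$

### Step 2: The observables multiply correctly up to phases

Write $\sigma_q\sigma_r\sigma_{q+r}=\omega_{qr}\mathbb 1$. Then $\omega_{qr}=\pm1$ for commuting pairs and $\omega_{qr}=\pm i$ for anticommuting pairs. Put

$$
G_{qr}=\overline{\omega_{qr}}\,A_qA_rA_{q+r},\qquad c_{qr}=\tau(G_{qr}).
$$

Define signs by $\sigma_q\sigma_p\sigma_q=\chi_q(p)\sigma_p$, and consider the superoperators

$$
\Phi_p=\mathbb E_q\,\chi_q(p)\,\Lambda^\dagger_{\pi(q)}.
$$

The squared Frobenius norm of a channel, viewed as a linear map on matrices, is $d^2\operatorname{Tr}J(\Lambda)^2\le d^2$. Parseval's identity gives

$$
\sum_p\|\Phi_p\|_F^2=\mathbb E_q\|\Lambda_{\pi(q)}^\dagger\|_F^2\le d^2.
$$

There are $d^2$ values of $p$. Hence $\mathbf\Phi=(\Phi_p)_p$ lies in the unit ball for the inner product $\mathbb E_p\operatorname{Tr}(\Phi_p^\dagger\Phi_p')$.

A family of contractions $B_p$ defines another vector $\mathbf B$ in this ball, whose entries are the rank-one superoperators $B_p\langle B_p,\cdot\,\rangle$. It satisfies

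$$
D(\mathbf B,\mathbf\Phi)^2=\mathbb E_{p,q}\,\Delta_{\Lambda_{\pi(q)}}\big(B_p,\chi_q(p)B_p\big)^2.
$$

For the family $A_p$, call this quantity $\eta$. By (3) for F2, $\eta=O(\varepsilon)$.

Now take $B^r_p=A_rA_{p+r}$. Since $\chi_q(p)=\chi_q(r)\chi_q(p+r)$, Lemma 10(b) gives $\mathbb E_rD(\mathbf B^r,\mathbf\Phi)^2\le4\eta$. The triangle inequality for $D$ then gives $\mathbb E_rD(\mathbf A,\mathbf B^r)^2\le9\eta$. As $\langle\mathbf A,\mathbf B^r\rangle=\mathbb E_p|c_{pr}|^2$, we conclude that

$$
\mathbb E_{q,r}|c_{qr}|^2\ge1-O(\varepsilon).\tag{4}
$$

### Step 3: The phases are those of the Pauli group

We use F6. Commuting and anticommuting pairs each occur with probability at least $3/8$, so (3) and (4) also hold conditionally on either case. Put

$$
\Sigma=\Delta(w,q)+\Delta(w,r)+\Delta(w,q+r).
$$

In either case, $\mathbb E\,\Sigma^2=O(\varepsilon)$.

*Commuting pairs.* Let $\mathcal D(\cdot)=\sum_z\operatorname{Tr}[M_z\,\cdot\,]\,|z\rangle\langle z|$. For diagonal $\sigma_{p'}$, the word $b(p')$ is empty, so $A_{p'}=\mathcal D^\dagger(\sigma_{p'})$. Consequently,

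$$
\Delta(w,p)=\Delta_{\mathcal D\circ\Lambda_w}(A_p,U_w\sigma_pU_w^\dagger)\qquad\text{for }p=q,\ r,\ q+r.
$$

The three conjugated Pauli operators multiply to $\omega_{qr}\mathbb 1$. Lemma 10(b) therefore gives $1-\operatorname{Re}c_{qr}\le\Sigma^2$.

*Anticommuting pairs.* Here $U_w$ conjugates $\sigma_{q+r}$ to $(\omega_{qr}/\omega_{q'r'})\sigma_{q'+r'}$. Lemma 10(b) gives

$$
\Delta_{\Lambda_w}(G_{qr},G_{q'r'})\le\Sigma.
$$

Write $c=c_{qr}$ and $c'=c_{q'r'}$, and note that $D(c\mathbb 1,G_{qr})^2=1-|c|^2$. Replacing both operators by scalars with Lemma 10(c), we obtain

$$
\sqrt{1-\operatorname{Re}\bar cc'}\le\sqrt{1-|c|^2}+\Sigma+\sqrt{1-|c'|^2}+\sqrt2\,\mu(\Lambda_w).
$$

Let $\kappa$ be the mean of $c_{qr}$ over anticommuting pairs. The two pairs are independent, so squaring and averaging gives $|\kappa|^2\ge1-O(\varepsilon)$. Hermiticity and cyclicity of the trace give $c_{rq}=\overline{c_{qr}}$, so $\kappa$ is real.

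Complex conjugation of the whole model preserves all probabilities and replaces $c_{qr}$ by $\omega_{qr}^2\overline{c_{qr}}$. This preserves $\operatorname{Re}c_{qr}$ on commuting pairs and changes the sign of $\kappa$. After conjugating if necessary,

$$
\mathbb E_{q,r}\operatorname{Re}c_{qr}\ge1-O(\varepsilon).\tag{5}
$$

### Step 4: The gauge unitary

The map $\Theta(X)=\mathbb E_pA_pX\sigma_p$ is a self-adjoint contraction on the space of matrices. The map $X\mapsto AXB$ has trace $\operatorname{Tr}A\operatorname{Tr}B$. Orthogonality of the Pauli operators therefore gives

$$
\operatorname{Tr}\Theta^2=\mathbb E_p\tau(A_p^2)\le1,\qquad \operatorname{Tr}\Theta^3=\mathbb E_{q,r}c_{qr}.
$$

The largest eigenvalue $\lambda$ satisfies $\operatorname{Tr}\Theta^3\le\lambda\operatorname{Tr}\Theta^2$. By (5), $\lambda\ge1-O(\varepsilon)$.

Let $X=WY$ be a polar decomposition of a corresponding unit eigenvector, with $W$ unitary, $Y\ge0$ and $\tau(Y^2)=1$. Put $B_p=W^\dagger A_pW$. By the Cauchy–Schwarz inequality,

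$$
\lambda=\mathbb E_p\tau(YB_pY\sigma_p)\le\sqrt{\mathbb E_p\tau(YB_pYB_p)}\,\sqrt{\mathbb E_p\tau(Y\sigma_pY\sigma_p)}\le\tau(Y).
$$

The last step uses $\tau(YB_pYB_p)\le\tau(Y^2)=1$ and $\mathbb E_p\sigma_pY\sigma_p=\tau(Y)\mathbb 1$.

Thus $\langle W,X\rangle=\tau(Y)\ge\lambda$ and $\langle X,\Theta W\rangle=\lambda\tau(Y)\ge\lambda^2$. The triangle inequality for $D$ gives

$$
1-\langle W,\Theta W\rangle\le\big(\sqrt{1-\lambda}+\sqrt{1-\lambda^2}\big)^2\le6(1-\lambda).
$$

Conjugate the whole model by $W^\dagger$. In this basis, which stays fixed from now on,

$$
\mathbb E_pD(A_p,\sigma_p)^2=O(\varepsilon).\tag{6}
$$

### Step 5: Clifford gates

By (2), $P(\Lambda_w,U_w)^2=\mathbb E_p\Delta_{\Lambda_w}(\sigma_p,\chi\sigma_{p'})^2$. Lemma 10(c) bounds

$$
\Delta_{\Lambda_w}(\sigma_p,\chi\sigma_{p'})\le D(\sigma_p,A_p)+\Delta(w,p)+D(A_{p'},\sigma_{p'})+\sqrt2\,\mu(\Lambda_w).
$$

For fixed $w$, the map $p\mapsto p'$ is a bijection. Hence (3) and (6) give, in each of F2–F5,

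$$
\mathbb E_wP(\Lambda_w,U_w)^2=O(\varepsilon).\tag{7}
$$

Fix $y\in\mathcal R$. By (7) for F4 and Lemma 11, there are words $u,v$ such that the channels of $u$, $v$ and $uyv$ are all within $O(\sqrt\varepsilon)$ of their targets. Two applications of Lemma 9(c) yield

$$
P(\Lambda_y,U_y)=O(\sqrt\varepsilon)\qquad\text{for every }y\in\mathcal R.\tag{8}
$$

In particular, this holds for every Clifford label.

### Step 6: Measurement and preparation

Let $m=\mathbb E_z\langle z|M_z|z\rangle$ and $B_s=\sum_a(-1)^{a\cdot s}M_a$. For given $q$, put $w=\overline{b(q)}$ and $s=s(q)$. Then $\Lambda_w^\dagger(B_s)=A_q$ and $U_w\sigma_qU_w^\dagger=\mathrm Z^s$.

Apply (1) to the effect $(\mathbb 1-B_s\otimes\sigma_q^{\mathsf T})/2$ and the Choi states of $U_w$ and $\Lambda_w$. This gives

$$
1-\tau(\mathrm Z^sB_s)\le2D(\sigma_q,A_q)^2+4P(\Lambda_w,U_w)^2.
$$

The right side has mean $O(\varepsilon)$, by (6) and by (7) for F3. The bits of $s(q)$ are independent and equal $1$ with probability $3/4$. Therefore

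$$
\mathbb E_q\tau(\mathrm Z^sB_s)=\mathbb E_z\sum_a\langle z|M_a|z\rangle\left(-\tfrac12\right)^{|a\oplus z|}\le m+\tfrac14(1-m),
$$

and so $1-m=O(\varepsilon)$.

Next, apply Lemma 8 to the states $\rho_z$ and the POVM $M_z$. Then use (1) with the effect $\sum_z|z\rangle\langle z|\otimes(\mathbb 1-|z\rangle\langle z|)$. By F1,

$$
1-\mathbb E_z\langle z|\rho_z|z\rangle\le2(1-m)+4e(\varnothing)=O(\varepsilon).
$$

### Step 7: Non-Clifford gates up to Pauli factors

Let $v$ be a random concatenation of $\mathcal N$, and put $V=U_v$ and $w=v\pi(q)v$. Lemma 9(a,b) gives

$$
P(\Lambda_v\circ\sigma_q\circ\Lambda_v,\,V\sigma_qV)\le P(\Lambda_{\pi(q)},\sigma_q)+(1+2\sqrt2)P(\Lambda_w,U_w).
$$

Let $\eta_v$ be the mean over $q$ of the square of the left side. By (7) for F2 and F5, $\mathbb E_v\eta_v=O(\varepsilon)$.

Expand the Kraus operators of $\Lambda_v$ as $L_kV^\dagger=\sum_r\alpha_{kr}\sigma_r$ and $V^\dagger L_l=\sum_r\beta_{lr}\sigma_r$. By (2) and orthogonality of characters,

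$$
1-\eta_v=\mathbb E_q\sum_{k,l}\Big|\sum_r\chi_q(r)\alpha_{kr}\beta_{lr}\Big|^2=\sum_r\gamma_r\gamma'_r,
$$

where

$$
\gamma_r=\sum_k|\alpha_{kr}|^2=1-P(\Lambda_v,\sigma_rV)^2,\qquad \gamma_r'=\sum_l|\beta_{lr}|^2=1-P(\Lambda_v,V\sigma_r)^2.
$$

Both $\gamma$ and $\gamma'$ are probability distributions. So some $r$ has $\gamma_r\ge1-\eta_v$, and for this $r$ we get $\gamma_r'\ge1-2\eta_v$.

Suppose $\eta_v<1/12$. Then $P(V^\dagger\sigma_rV,\sigma_r)^2\le(1+\sqrt2)^2\eta_v<1/2$. Both unitaries are Clifford, so they are proportional by Lemma 12(a). Now $V$ is CS or a product of T gates on distinct qubits, and flipping any bits on which it acts changes it by more than a global phase. Hence $\sigma_r$ is diagonal on those qubits.

Put $Q_v=\sigma_r$ in this case, and $Q_v=\mathbb 1$ if $\eta_v\ge1/12$. In both cases, $Q_v$ is diagonal wherever $U_v$ acts, and

$$
P(\Lambda_v,Q_vU_v)^2\le12\eta_v.\tag{9}
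$$

For $\mathcal C_n$, we have $v=\mathrm{cs}$ with probability $1/2$. So $\Lambda_{\rm cs}$ is within $O(\sqrt\varepsilon)$ of $Q\cdot\mathrm{CS}$, for a Pauli string $Q$ that is diagonal on qubits 1 and 2.

For $\mathcal T_n$, fix $j$. By Lemma 11, there are $u$, $v$ and $w=u\,\mathrm t_j\,v$ for which (9) is $O(\varepsilon)$. Both $Q_v$ and $Q_w$ commute with $U_v$. By Lemma 9(c), $\Lambda_{\mathrm t_j}$ is within $O(\sqrt\varepsilon)$ of

$$
(Q_vU_v)^\dagger\,Q_wU_w\,(Q_uU_u)^\dagger=Q_vQ_w\mathrm T_jQ_u\ \propto\ Q_j\mathrm T_j^{\pm1}
$$

for some Pauli string $Q_j$.

### Step 8: Removing the Pauli factors

Take a word $y\in\mathcal R$, and substitute the unitaries of Step 7 for its non-Clifford letters. Since $y$ has bounded length, (8) and Lemma 9(c) show that the resulting unitary is within $O(\sqrt\varepsilon)$ of $U_y$. In each case below it is Clifford. For small $\varepsilon$, Lemma 12(a) makes it proportional to $U_y$.

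*Target $\mathcal T_n$.*

- The square of $Q_j\mathrm T_j^{\pm1}$ is proportional to $\mathrm S_j^{\pm1}$ if $Q_j$ commutes with $\mathrm Z_j$, and to $\mathbb 1$ otherwise. The word $\mathrm t_j\mathrm t_j$ forces the first case, with exponent $+1$.
- The words $\mathrm t_1\mathrm h_k\mathrm t_1$ and $\mathrm t_1\mathrm s_k\mathrm t_1$ force the $k$th factor of $Q_1$ to commute with H and S up to phases. That factor is therefore the identity, and $Q_1=\mathrm Z_1^\beta$ for a bit $\beta$.
- The word $\mathrm t_j\,\mathrm{sw}_{jk}\,\mathrm t_k$ forces $Q_k\propto\mathrm{SWAP}_{jk}\,Q_j\,\mathrm{SWAP}_{jk}$. As the graph is connected, $Q_j=\mathrm Z_j^\beta$ for all $j$.

The model is thus close to $\mathcal T_n$ if $\beta=0$, and to $\mathcal T_n'$ if $\beta=1$.

*Target $\mathcal C_n$.* In the same way, the words containing $\mathrm h_k$ and $\mathrm s_k$ give $Q=\mathrm Z_1^\alpha\mathrm Z_2^\beta$. The target of $\mathrm{cs}\,\mathrm{cx}_{12}\,\mathrm{cs}$ is $\mathrm{CNOT}_{12}\mathrm S_1$, and the substitution multiplies it by $\mathrm Z_1^\beta$. Hence $\beta=0$. The word with $\mathrm{cx}_{21}$ gives $\alpha=0$.

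Together with (8) and Step 6, this proves the theorem. ∎

## Appendix B: Supporting Lemmata

The first lemma is a quantitative form of the perfect-discrimination argument in [2].

**Lemma 8.** *Let $\sigma_z$ be $d$ states and $\{N_z\}$ a $d$-outcome POVM on $\mathbb C^d$, with $\mathbb E_z\operatorname{Tr}N_z\sigma_z\ge1-\eta$. Then $\Omega=\mathbb E_z|z\rangle\langle z|\otimes\sigma_z$ and $\Omega'=\mathbb E_z|z\rangle\langle z|\otimes N_z$ are states, and $P(\Omega,\Omega')^2\le2\eta$. In particular, $P(\mathbb E_z\sigma_z,\mathbb 1/d)^2\le2\eta$.*

*Proof.* We have $\operatorname{Tr}\Omega'=\operatorname{Tr}\mathbb 1/d=1$. Since $\sqrt F\ge F$ for $0\le F\le\mathbb 1$,

$$
\|\sqrt\Omega\sqrt{\Omega'}\|_1\ge\mathbb E_z\operatorname{Tr}\sqrt{\sigma_z}\sqrt{N_z}\ge1-\eta.
$$

The last claim follows by tracing out $z$. ∎

**Lemma 9.** *Let $\Lambda,\Gamma,\Gamma'$ be channels and $U,V$ unitaries on $\mathbb C^d$.*

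*(a) $\mu(\Lambda)\le\sqrt2\,P(\Gamma\Lambda,U)$.*

*(b) $P(\Gamma\Lambda,\Gamma'\Lambda)\le P(\Gamma,\Gamma')+2\mu(\Lambda)$.*

*(c) $P(\Gamma\Lambda,VU)\le P(\Lambda,U)+P(\Gamma,V)$. Moreover, each of these three distances is at most four times the sum of the other two.*

*Proof.* (a) By (2) and convexity, the POVM $\Gamma^\dagger(U|z\rangle\langle z|U^\dagger)$ identifies the states $\Lambda(|z\rangle\langle z|)$ with error at most $P(\Gamma\Lambda,U)^2$. Apply Lemma 8.

(b) Purify $J(\Lambda)$. By Uhlmann's theorem, this purification is within $\mu(\Lambda)$ of a purification of $\mathbb 1/d$ on the output system. On the latter state, $\Gamma$ and $\Gamma'$ give outputs at distance $P(\Gamma,\Gamma')$. The claim follows from the triangle inequality and monotonicity.

(c) We have $P(\Gamma\Lambda,\Gamma U)\le P(\Lambda,U)$ and $P(\Gamma U,VU)=P(\Gamma,V)$. The triangle inequality gives the first claim and also the bound on $P(\Gamma,V)$. Finally, (a) and (b) give

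$$
P(\Lambda,U)=P(V\Lambda,VU)\le P(V\Lambda,\Gamma\Lambda)+P(\Gamma\Lambda,VU)\le P(\Gamma,V)+(1+2\sqrt2)P(\Gamma\Lambda,VU).\qquad∎
$$

**Lemma 10.** *(a) $D$ satisfies the triangle inequality on the unit ball. For contractions $A,A',B,B'$ and a channel $\Lambda$:*

*(b) $\Delta_\Lambda(AA',BB')\le\Delta_\Lambda(A,B)+\Delta_\Lambda(A',B')$.*

*(c) $\Delta_\Lambda(A',B')\le D(A',A)+\Delta_\Lambda(A,B)+D(B,B')+\sqrt2\,\mu(\Lambda)$.*

*Proof.* (a) Extend the three vectors to unit vectors, using mutually orthogonal new directions. Then $\sqrt2D$ is the Euclidean distance between the extensions.

For the other parts, let $V$ be a Stinespring isometry of $\Lambda$, and write $B$ for $B\otimes\mathbb 1$ on its range. Then $\Delta_\Lambda(A,B)=D(VA,BV)$.

(b) By cyclicity of the trace, the left side equals $D(B^\dagger VA,\,B'VA'^\dagger)$. Apply (a) with $V$ as the middle point.

(c) Apply (a) along $VA',\,VA,\,BV,\,B'V$. The first term is $D(A',A)$. For the last term, put $F=(2\cdot\mathbb 1-B^\dagger B'-B'^\dagger B)/4$, so that $0\le F\le\mathbb 1$. Then $D(BV,B'V)^2=2\operatorname{Tr}F\Lambda(\mathbb 1/d)$ and $D(B,B')^2=2\tau(F)$. Now use (1). ∎

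**Lemma 11.** *Let $\nu$ be the law of the random concatenation of a list, and let $y$ be an entry of the list. For every function $\xi\ge0$ on words, there are concatenations $u,v$ of disjoint sets of other entries such that*

$$
\xi(u)+\xi(v)+\xi(uyv)\le6\,\mathbb E_\nu\,\xi.
$$

*Proof.* Condition on $y$ preceding the stop symbol $\#$, an event of probability $1/2$. The ordering then reads $u\,y\,v\,\#\,u'$, and the law of $uyv$ is at most $2\nu$.

The rearrangements $u\,\#\,v\,y\,u'$ and $v\,\#\,u\,y\,u'$ are both bijections onto the orderings in which $\#$ precedes $y$. So the laws of $u$ and $v$ are also at most $2\nu$. The inequality holds in expectation, and hence for some $u,v$. ∎

**Lemma 12.** *(a) Clifford unitaries $U,V$ that are not proportional satisfy $P(U,V)^2\ge1/2$.*

*(b) On any connected graph, the words in F6 can be chosen efficiently and with length $O(n)$.*

*Proof.* (a) Let $W=U^\dagger V$. In (2), only those $p$ with $W\sigma_pW^\dagger=\pm\sigma_p$ contribute, and they form a subgroup. If the subgroup is proper, the average is at most $1/2$. Otherwise $W$ is proportional to a nonidentity Pauli string, and $\tau(W)=0$.

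(b) The case $n=1$ is immediate. If $q=0$, use $\overline{b(r)}$. Otherwise, root a spanning tree at one of its leaves, $\ell$.

Move towards the root. At each qubit, clear the factor of $\sigma_q$ by a two-qubit Clifford gate on that qubit and its parent. Each such gate is a word of bounded length. With a final single-qubit gate, this maps $\sigma_q$ to $\mathrm Z_\ell$.

If $\sigma_r$ commutes with $\sigma_q$, its image is already diagonal on $\ell$, and single-qubit gates diagonalize the rest.

If they anticommute, repeat the sweep for the image of $\sigma_r$ on the tree with $\ell$ removed, ending at the neighbor of $\ell$. One more two-qubit Clifford gate maps the pair to $(\mathrm Z_\ell,\mathrm X_\ell)$. Append the inverse of the corresponding word for $(q',r')$. ∎

**Lemma 13.** *Let $\psi$ be a random pure state with mean $\mathbb 1/d$.*

*(a) The mean trace distance between $\Lambda(\psi)$ and $U\psi U^\dagger$ is at most $P(\Lambda,U)$.*

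*(b) Measuring $\psi$ with $\{M_a\}$ or in the computational basis gives distributions whose mean total variation distance is at most $\sqrt{2(1-m)}$, where $m=\mathbb E_z\langle z|M_z|z\rangle$.*

*Consequently, suppose $\operatorname{dist}\le\varepsilon$ and $z$ is uniform. Then on $f(z)w$, the joint distribution of $(z,a)$ is within $O((|w|+1)\sqrt\varepsilon)$ of the ideal one.*

*Proof.* (a) By convexity, the mean fidelity satisfies

$$
\sum_k\mathbb E\,|\langle\psi|U^\dagger L_k|\psi\rangle|^2\ge\sum_k|\tau(U^\dagger L_k)|^2=1-P(\Lambda,U)^2.
$$

The trace distance is at most the square root of the infidelity, and Jensen's inequality finishes the argument.

(b) The unit vectors $\sum_a\sqrt{M_a}|\psi\rangle\otimes|a\rangle$ and $\sum_a\langle a|\psi\rangle\,|a\rangle\otimes|a\rangle$ have mean overlap $\mathbb E_a\langle a|\sqrt{M_a}|a\rangle\ge m$. Their mean trace distance is therefore at most $\sqrt{1-m^2}\le\sqrt{2(1-m)}$. Measuring the second register gives the two distributions.

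For the last claim, $\rho_z$ has mean trace distance at most $\sqrt\varepsilon$ from $|z\rangle\langle z|$, and the ideal state has mean $\mathbb 1/d$ at every step. Channels do not increase trace distance, so the errors in (a) and (b) add. ∎
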